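# Optimal Ex Ante Representation in Sortition, for All Monotone Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sortition fills a panel by lot. Ebadian and Micha measure its proportional representation by the *core* in a metric space, assuming that everyone judges a panel by her distance to its $q$-th closest member, for one common $q$. They show that the best ex ante approximation achievable by a fair lottery lies between $2$ and $4$, and they leave the gap open. We prove that the answer is $2$ and that uniform selection attains it. The guarantee needs no common cost function: it holds for all monotone preferences at once, even if they differ across individuals and are unknown. It also holds for every fair lottery with a weak form of negative dependence, and we show that every fractional stratification can be implemented by such a lottery. This gives one efficient, fair algorithm that is in the ex ante $2$-core and the ex post $6$-core for all monotone preferences. For a common $q$, its ex post factor is $4$ for every $q$ simultaneously, and this analysis is tight.

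## 1 Introduction

A citizens' assembly is meant to be a population in miniature. Drawing its $k$ members uniformly from $n$ citizens is *fair*, since everyone has probability $k/n$ of serving. The case for sortition also rests on the claim that such a draw is *proportionally representative*.

Ebadian and Micha (2024) made this claim precise. They place the citizens in a metric space and give each group of $s$ citizens a budget of $sk/n$ seats. A panel is in the $\alpha$-approximate core if no group can afford another panel that serves all its members more than $\alpha$ times better. A lottery can meet this requirement *ex post*, for every panel it draws, or *ex ante*, for the expected number of supporters of each alternative. They prove that uniform selection has ex ante factor at most $4$, and that no fair lottery does better than $2$. They also design a fair lottery with ex post factor $6$.

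These results assume that all citizens evaluate a panel in the same way, by the distance to its $q$-th closest member. But one citizen may want a single representative very much like herself, another may want a large bloc of allies, and a third may value every seat a little. An organizer does not know who wants what. It is also unclear whether protecting groups ex post weakens their representation ex ante. This leads to three questions:

1. *Does any fair lottery represent a population better ex ante than uniform selection?*
2. *Can a lottery be proportionally representative without knowing how individuals evaluate panels?*
3. *Is optimal ex ante representation compatible with a guarantee for every realized panel?*

### 1.1 Our Approach

**Universal Core.** We let an individual support an alternative panel if it brings her $q$-th closest representative more than $\alpha$ times closer for *some* $q$. She may choose $q$ after seeing both panels. A bound on the number of such individuals applies to every profile of monotone preferences.

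**Leaving One Member Out.** Instead of estimating each individual's chance of being poorly represented, we ask how many *panel members* would support an alternative $P'$ if their own seat were removed. At factor $2$, the answer is at most $|P'|$, for every panel. Fairness and negative dependence transfer this count from the panel to the population.

**Sampling on a Forest.** Ex post guarantees come from drawing one representative from each of $k$ strata. When $k$ does not divide $n$, the strata overlap, and independent draws can select someone twice. We make the overlaps acyclic and sample along the resulting forest. This preserves both fairness and negative dependence.

### 1.2 Our Contribution

In Section 3, we prove that every fair, negatively dependent lottery is in the ex ante universal $2$-core (Theorem 1). This includes uniform selection. The factor matches the lower bound of Ebadian and Micha, which holds for each fixed $q<k$. Thus, in the worst case, a fair algorithm gains nothing ex ante from knowing either the metric or the preferences.

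In Section 4, we show that every fractional stratification has a negatively dependent implementation (Theorem 3). Hence any ex post guarantee that follows from taking one member per stratum is compatible with the optimal ex ante guarantee. Applied to the strata of Ebadian and Micha, this gives a single polynomial-time fair algorithm that uses no information about preferences (Theorem 4):

| Guarantee for a fair lottery | Previous best | This paper |
|---|---|---|
| Ex ante, common $q<k$ | $4$ | $2$ (optimal) |
| Ex ante, all monotone preferences | none known to us | $2$ (optimal) |
| Ex post, every common $q$ simultaneously | $6$ | $4$ (tight for the algorithm) |
| Ex post, all monotone preferences | none known to us | $6$ |

We settle the ex ante problem. We do not determine the best ex post factor over all fair algorithms.

### 1.3 Related Work

Chen et al. (2019) introduced the metric core for $q=1$ and obtained the factor $1+\sqrt2$ with Greedy Capture. Cookson, Deltl and Oh (2026b) show that a deterministic panel with factor $2$ exists for $q=1$ when individuals can serve as representatives. For arbitrary candidate sets they prove a lower bound of $2.1508$ (2026a). These results do not impose fairness.

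The $q$-cost is due to Caragiannis, Shah and Voudouris (2022), and Ebadian et al. (2022) brought it to sortition. The closest work to ours is Ebadian and Micha (2024). We use their model, their strata and their lower bound. Kellerhals and Peters (2024) obtain the fair ex post factor $(3+\sqrt{17})/2$ when $q$ is known. Without fairness, they obtain the factor $5$ for every common $q$ simultaneously, for arbitrary candidate sets.

The ex ante core is the stable lottery notion of Cheng et al. (2020). Jiang, Munagala and Wang (2020) treat arbitrary monotone preferences without a metric. Their solutions depend on the preferences, need not be fair, and require deviating groups to exceed their proportional size by a constant factor. We keep the exact group size and relax distances instead.

Our tools have familiar ancestors. Lemma 1 is a Vitali covering argument, and it extends the partition lemma of Ebadian and Micha to individual values of $q$. Leave-one-out counting appears in nearest-neighbor statistics (Stone, 1977) and in the sampling lemma of Gärtner and Welzl (2001). Our dependence condition is the one established by Feder and Mihail (1992) for balanced matroids, and it follows from negative association (Joag-Dev and Proschan, 1983). Cancelling cycles is standard in dependent rounding (Gandhi et al., 2006).

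## 2 Preliminaries

The population is $[n]=\{1,\dots,n\}$, and the panel size is $k<n$. Distances are given by a pseudometric $d$. We write $B(x,r)=\{i\in[n]:d(x,i)\le r\}$.

For a set $P$, the *$q$-cost* $c_q(i,P)$ is the distance from $i$ to her $q$-th closest member of $P$. It is $\infty$ if $|P|<q$. For $q\le |P|$, let $\mathsf{top}_q(i,P)$ be a set of $q$ members of $P$ closest to $i$. Throughout, an *alternative* $P'$ is a nonempty set of at most $k$ individuals.

**Fairness.** A *lottery* is a distribution over subsets $P\subseteq[n]$, with marginals $\pi_i=\Pr[i\in P]$. It is *fair* if it draws panels of size $k$ and $\pi_i=k/n$ for all $i$.

**Core.** For $\alpha\ge1$, let
$$V_q(P,P',\alpha)=|\{i\in[n]:c_q(i,P)>\alpha\,c_q(i,P')\}|.$$
A panel $P$ is in the *$\alpha$-$q$-core* if $V_q(P,P',\alpha)<|P'|\,n/k$ for every alternative $P'$.

**Universal Core.** Individual $i$ *$\alpha$-objects to $P$ with $P'$* if
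$$c_q(i,P)>\alpha\,c_q(i,P')\qquad\text{for some } q\le|P'|.$$
Let $V(P,P',\alpha)$ be the number of such individuals. A panel is in the *universal $\alpha$-core* if $V(P,P',\alpha)<|P'|\,n/k$ for every alternative $P'$.

To explain the name, let $c(i,P)=(c_1(i,P),\dots,c_k(i,P))$. Suppose that $i$ has cost $f_i(c(i,P))$, where $f_i$ is any coordinatewise nondecreasing function on $[0,\infty]^k$. Suppose also that she strictly prefers $P'$ even after her distances to it are multiplied by $\alpha$:
$$f_i(\alpha\, c(i,P'))<f_i(c(i,P)).$$
Then some coordinate of $c(i,P)$ exceeds the same coordinate of $\alpha\,c(i,P')$, so she $\alpha$-objects. The universal core therefore covers all profiles $(f_1,\dots,f_n)$ at once. Examples include individual thresholds $q_i$, ordered weighted averages, and utilities $\sum_{p\in P}u_i(d(i,p))$ with $u_i$ nonnegative and nonincreasing.

**Ex Post and Ex Ante.** A lottery is in the *ex post universal $\alpha$-core* if every panel in its support is in the universal $\alpha$-core. It is in the *ex ante universal $\alpha$-core* if, for every alternative $P'$,
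$$\mathbb E[V(P,P',\alpha)]<|P'|\,n/k.$$
Replacing $V$ by $V_q$ gives the ex post and ex ante $\alpha$-$q$-cores of Ebadian and Micha. Since $V_q\le V$, each universal guarantee implies the corresponding guarantee for every $q$.

## 3 Negative Dependence and Ex Ante Core

Fairness alone gives no ex ante guarantee. Split the population equally between two distinct locations, choose a location by a coin flip, and draw the whole panel uniformly from it. For $4\le k\le n/2$ this lottery is fair. Yet for every $\alpha$, a one-member alternative has $n/4\ge n/k$ supporters in expectation.

In this example, selecting one individual makes her neighbors more likely to be selected. The next definition rules this out.

**Definition 1.** A lottery is *repulsive* if, for every $i$ and every family $\mathcal F$ of subsets of $[n]\setminus\{i\}$ that is closed under taking subsets,
$$\Pr[\,i\in P\text{ and }P\setminus\{i\}\in\mathcal F\,]\ \ge\ \pi_i\cdot\Pr[\,P\setminus\{i\}\in\mathcal F\,].$$

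The inequality is trivial when $\pi_i\in\{0,1\}$. Otherwise, it suffices to couple a draw $P^+$ conditioned on $i\in P$ with a draw $P^-$ conditioned on $i\notin P$ so that
$$P^+\setminus\{i\}\subseteq P^-. \tag{1}$$
Indeed, (1) makes the event $P\setminus\{i\}\in\mathcal F$ at least as likely given $i\in P$ as given $i\notin P$.

Uniform selection has such a coupling. Draw $P^-$ uniformly among the $k$-subsets of $[n]\setminus\{i\}$, and obtain $P^+$ by replacing a uniformly random member with $i$.

We need two lemmas, neither of which involves randomness.

**Lemma 1.** *Let $S\subseteq[n]$, and let $P'$ be a finite nonempty set of points of the metric space. For each $i\in S$, fix $q_i\in\{1,\dots,|P'|\}$ and put $r_i=c_{q_i}(i,P')$. Then there is $I\subseteq S$ such that*
$$\sum_{i\in I}q_i\le|P'|\qquad\text{and}\qquad S\subseteq\bigcup_{i\in I}B(i,2r_i).$$

*Proof.* Let $A_i=\mathsf{top}_{q_i}(i,P')$. Scan $S$ in nonincreasing order of $r_i$. Add $i$ to $I$ if $A_i$ is disjoint from the sets of all individuals added before. The sets $A_i$ with $i\in I$ are disjoint subsets of $P'$, which gives the first claim.

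For every $j\in S$ there is an $i\in I$ with $r_i\ge r_j$ and $A_i\cap A_j\ne\emptyset$, where we take $i=j$ if $j\in I$. The triangle inequality through a common point gives $d(i,j)\le r_i+r_j\le2r_i$. ∎

**Lemma 2.** *Fix a set $P\subseteq[n]$ and an alternative $P'$. Let*
$$L(P)=\{i\in P: i\text{ $2$-objects to }P\setminus\{i\}\text{ with }P'\}.$$
*Then $|L(P)|\le|P'|$. If every member of $L(P)$ also $2$-objects to $P$ itself with $P'$, then $|L(P)|<|P'|$.*

*Proof.* For each $i\in L(P)$, choose $q_i$ such that $c_{q_i}(i,P\setminus\{i\})>2r_i$, where $r_i=c_{q_i}(i,P')$. The ball $B(i,2r_i)$ contains at most $q_i-1$ members of $P\setminus\{i\}$, and hence at most $q_i$ members of $P$. Apply Lemma 1 to $S=L(P)$. Since $L(P)\subseteq P$,
$$|L(P)|\le\sum_{i\in I}|P\cap B(i,2r_i)|\le\sum_{i\in I}q_i\le|P'|.$$

The second claim is immediate if $L(P)$ is empty. Otherwise, choose each $q_i$ to witness the objection to $P$ itself. Then $|P\cap B(i,2r_i)|\le q_i-1$, and the same calculation gives $|L(P)|\le|P'|-|I|<|P'|$. ∎

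We can now prove the main result.

**Theorem 1.** *For every repulsive lottery, every metric and every alternative $P'$,*
$$\sum_{i\in[n]}\pi_i\cdot\Pr[\,i\text{ $2$-objects to $P$ with $P'$}\,]<|P'|.$$
*In particular, every fair repulsive lottery is in the ex ante universal $2$-core.*

*Proof.* Let $O_i$ be the event that $i$ $2$-objects to $P$ with $P'$. Let $E_i$ be the event that she $2$-objects to $P\setminus\{i\}$ with $P'$.

Removing members from a set cannot decrease any $q$-cost. Hence $O_i\subseteq E_i$. For the same reason, $E_i$ has the form $\{P\setminus\{i\}\in\mathcal F\}$ for a family $\mathcal F$ closed under taking subsets. Therefore,
$$
\begin{aligned}
\sum_i\pi_i\Pr[O_i]&\le\sum_i\pi_i\Pr[E_i] &&\text{(as $O_i\subseteq E_i$)}\\
&\le\sum_i\Pr[\,i\in P\text{ and }E_i\,]&&\text{(by repulsion)}\\
&=\mathbb E\,|L(P)|\ \le\ |P'|&&\text{(by Lemma 2).}
\end{aligned}
$$

Suppose that equality holds throughout. Equality in the first line means that $\Pr[E_i\setminus O_i]=0$ whenever $\pi_i>0$. So, for every $P$ in the support, every member of $L(P)$ also $2$-objects to $P$. The second part of Lemma 2 then gives $\mathbb E\,|L(P)|<|P'|$, a contradiction.

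For a fair lottery, the left-hand side equals $(k/n)\,\mathbb E[V(P,P',2)]$. ∎

For the matching lower bound, we use Theorem 5 of Ebadian and Micha (2024). It states that for $q<k$ and $n\ge2k^2/(k-q)$, there is an instance on which no fair lottery is in the ex ante $\alpha$-$q$-core for any $\alpha<2$. Their instance is a star with $q$ individuals at the center and one on each leaf.

**Corollary 2.** *Uniform selection is in the ex ante universal $2$-core. For every $q<k$, the smallest $\alpha$ for which every population has a fair lottery in the ex ante $\alpha$-$q$-core is exactly $2$.*

Theorem 1 also tolerates imperfect fairness. If a repulsive lottery has $\pi_i\ge\theta k/n$ for all $i$, with $\theta>0$, then $\mathbb E[V(P,P',2)]<|P'|\,n/(\theta k)$.

## 4 Fairness and Ex Post Core

For $q<k$, uniform selection has no bounded ex post factor (Ebadian and Micha, 2024, Theorem 1). We now add an ex post guarantee while keeping Theorem 1 applicable.

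A *fractional allocation* is a nonnegative $k\times n$ matrix $X$ whose rows sum to $1$ and whose columns sum to $k/n$. We call its rows *strata*. A *transversal* of $X$ is a set of $k$ distinct individuals $i_1,\dots,i_k$ with $X_{j,i_j}>0$ for every $j$.

**Theorem 3.** *For every fractional allocation $X$, there is a fair repulsive lottery supported on transversals of $X$. It can be sampled in polynomial time.*

*Proof.* View the positive entries of $X$ as the edges of a bipartite graph between strata and individuals. Write $x_e$ for the weight of edge $e$.

While the graph has a cycle, alternately increase and decrease the weights along it by the same amount, until some weight reaches zero. This preserves all row and column sums and shrinks the support. After at most $kn$ such steps, the graph is a forest. Every edge has $x_e\le k/n<1$.

*The lottery.* Root each tree arbitrarily. Build a matching $M$ by visiting parents before their children:

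- A root chooses one incident edge $f$, with probability $x_f$ for each $f$. If the root is an individual, she chooses nothing with the remaining probability $1-k/n$.
- A vertex whose parent edge $e$ is in $M$ chooses nothing.
- A vertex whose parent edge $e$ is not in $M$ chooses one child edge $f$, with probability $x_f/(1-x_e)$ for each $f$. If the vertex is an individual, she chooses nothing with the remaining probability $(1-k/n)/(1-x_e)$.

Every chosen edge is added to $M$. The row and column sums ensure that these are probability distributions and that every stratum is matched. So the set $P$ of matched individuals is a transversal.

Multiplying the probabilities of the choices, a matching $M$ that covers all strata has probability
$$\Bigl(1-\frac kn\Bigr)^{n-k}\ \prod_{e\in M}x_e\ \prod_{e\notin M}\frac1{1-x_e}. \tag{2}$$
Here each unmatched individual contributes $1-k/n$. Each edge in $M$ contributes $x_e$ at its upper endpoint, and each other edge contributes $1/(1-x_e)$ at its lower endpoint. Expression (2) does not depend on the roots, so we may choose them freely in the analysis.

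*Fairness.* Fix an individual $i$, and root her tree at $i$. She is then matched with probability $k/n$.

*Repulsion.* Keep $i$ as the root. For a non-root vertex $v$, the process in the subtree of $v$ depends on the rest only through whether the parent edge of $v$ is in $M$. Let $Z_v^{\rm in}$ and $Z_v^{\rm out}$ be the random sets of matched individuals in this subtree in the two cases. The subtree includes $v$. We claim that the two sets can be coupled so that
$$Z_v^{\rm in}\subseteq Z_v^{\rm out}\ \text{ if $v$ is a stratum},\qquad Z_v^{\rm out}\subseteq Z_v^{\rm in}\ \text{ if $v$ is an individual}.$$

We use induction on the size of the subtree. In the "in" case, no child edge of $v$ is chosen. In the "out" case, at most one is chosen. Condition on this choice. Use identical randomness below every child whose edge is chosen in neither case. If the edge to a child $u$ is chosen, use the inductive coupling in the subtree of $u$.

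- If $v$ is a stratum, then $u$ is an individual. The subtree of $u$ contributes $Z_u^{\rm out}$ to $Z_v^{\rm in}$, and its superset $Z_u^{\rm in}$ to $Z_v^{\rm out}$.
- If $v$ is an individual, then $v\in Z_v^{\rm in}$. If a child $u$ is chosen, it is a stratum. Its subtree contributes $Z_u^{\rm in}$ to $Z_v^{\rm out}$, and its superset $Z_u^{\rm out}$ to $Z_v^{\rm in}$.

This proves the claim.

Given $i\notin P$, the root chooses no edge. Given $i\in P$, she chooses the edge to one stratum $u$. Condition on $u$, couple its subtree so that $Z_u^{\rm in}\subseteq Z_u^{\rm out}$, and use identical randomness everywhere else. This gives (1). ∎

We apply Theorem 3 to the allocation built by the FairGreedyCapture algorithm of Ebadian and Micha. Steps 1 and 2 below are theirs. Step 3 replaces their Birkhoff decomposition.

> **Algorithm 1: ForestCapture**
>
> **Input:** $[n]$, $d$, $k$.
>
> 1. Give each individual unallocated mass $k/n$.
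> 2. For $j=1,\dots,k$, find a ball $B(x,\delta_j)$ with $x\in[n]$ that has the smallest radius among those containing unallocated mass at least $1$. Move exactly $1$ unit of this mass to row $j$ of $X$, taking as much as possible from one individual at a time.
> 3. Draw a transversal of $X$ from the lottery of Theorem 3.

The radii $\delta_j$ are nondecreasing, because unallocated mass only decreases. The next lemma isolates an argument from the analysis of FairGreedyCapture.

**Lemma 3.** *Let $P$ be a transversal of the allocation in Algorithm 1. If $x\in[n]$, $q\in[k]$ and $|B(x,r)|\ge qn/k$, then $c_q(x,P)\le3r$.*

*Proof.* Initially, $B(x,r)$ has mass at least $q$. Once all rows with $\delta_j\le r$ have been filled, its unallocated mass is less than $1$, since otherwise the next row would also have radius at most $r$. These rows have therefore taken more than $q-1$ units from $B(x,r)$. So at least $q$ of them have a support that meets $B(x,r)$.

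Each such support has diameter at most $2r$, and hence lies in $B(x,3r)$. The transversal contains a different individual for each of these rows. ∎

**Theorem 4.** *ForestCapture is fair and runs in polynomial time. It is simultaneously*

1. *in the ex ante universal $2$-core,*
2. *in the ex post universal $6$-core, and*
3. *in the ex post $4$-$q$-core for every $q\in[k]$.*

*Proof.* Step 2 only needs to consider radii that are pairwise distances. Fairness, the running time and part 1 thus follow from Theorems 1 and 3. Now let $P$ be any transversal, and let $P'$ be any alternative.

For part 2, let $S$ be the set of individuals $i$ for whom some $q_i\le|P'|$ satisfies
$$|B(i,2c_{q_i}(i,P'))|<q_i\,n/k.$$
If $i\notin S$, Lemma 3 gives $c_q(i,P)\le6\,c_q(i,P')$ for all $q\le|P'|$. So only members of $S$ can $6$-object. If $S$ is empty, we are done. Otherwise, Lemma 1 gives
$$|S|\le\sum_{i\in I}|B(i,2c_{q_i}(i,P'))|<\sum_{i\in I}q_i\,\frac nk\le|P'|\,\frac nk.$$

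For part 3, suppose that a set $S$ with $|S|\ge|P'|\,n/k$ has $c_q(i,P)>4\,c_q(i,P')$ for all $i\in S$. Then $|P'|\ge q$. By averaging, there is an $x\in P'$ such that
$$T=\{i\in S:x\in\mathsf{top}_q(i,P')\}\qquad\text{satisfies}\qquad|T|\ge\frac{q\,|S|}{|P'|}\ge\frac{qn}k. \tag{3}$$
Let $i\in T$ be farthest from $x$, and put $r=d(i,x)$. Then $r\le c_q(i,P')$ and $T\subseteq B(x,r)$. Applying Lemma 3 at $x$,
$$c_q(i,P)\le d(i,x)+c_q(x,P)\le4r\le4\,c_q(i,P'),$$
a contradiction. ∎

Parts 2 and 3 hold for every transversal, so they also apply to the original FairGreedyCapture. Ebadian and Micha ask for the tight factor of that algorithm, and whether it improves for the $L^1$, $L^2$ or $L^\infty$ norms. The next theorem answers both questions for $2\le q<k$.

**Theorem 5.** *For $2\le q<k$ and $\alpha<4$, there is a population on the real line for which ForestCapture is not in the ex post $\alpha$-$q$-core. The same holds for FairGreedyCapture under some Birkhoff decomposition.*

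*Proof.* Choose $\eta\in(0,1/2)$ with $4-2\eta>\alpha$. Let $m=q+3$ and $n=km$. Place the individuals as follows.

| Location | $-3+2\eta$ | $-2+\eta$ | $-1$ | $0$ | $1$ | $2-\eta$ | $3-2\eta$ | $100$ |
|---|---|---|---|---|---|---|---|---|
| Individuals | $1$ | $1$ | $(q-1)m-2$ | $m-1$ | $m-2$ | $1$ | $1$ | $(k-q-1)m+1$ |

Each stratum consists of $m$ whole individuals. At radius $0$, the algorithm forms $q-2$ strata at $-1$ and $k-q-1$ strata at $100$. It forms no more until radius $1-\eta$. At that radius, the only eligible balls are those centered at $\pm(2-\eta)$, and each contains exactly $m$ unallocated individuals. The last stratum consists of the individuals at $0$ and the one remaining at $100$.

With positive probability, the panel consists of the two individuals at $\pm(3-2\eta)$, together with $q-2$ individuals at $-1$ and $k-q$ at $100$. Individuals at $\pm1$ then have $q$-cost $4-2\eta$, and those at $0$ have positive $q$-cost.

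Let $P'$ consist of $q$ individuals at $0$. Under $P'$, individuals at $\pm1$ have $q$-cost $1$, and those at $0$ have $q$-cost $0$. Hence
$$V_q(P,P',\alpha)\ge qm+m-5\ge qm=|P'|\,n/k.$$

FairGreedyCapture pads $X$ with positive rows to obtain a bistochastic matrix. The transversal above extends to a permutation in the support of that matrix, and a Birkhoff decomposition may begin with any such permutation. ∎

### 4.1 Ex Post Core and Pools of Volunteers

In practice, a panel is often chosen from a pool $C$ of volunteers, which may look very different from the population. Fairness to the whole population is then impossible, but a constant approximation to the universal core still exists. In this subsection, panels and alternatives are subsets of an arbitrary finite set $C$ of points with $|C|\ge k$.

A panel $P$ satisfies *metric proportional justified representation* (mPJR) if the following holds for all $q\in[k]$, $y\ge0$ and $U\subseteq[n]$ with $|U|\ge qn/k$. If $q$ candidates are each within distance $y$ of every member of $U$, then $q$ members of $P$ are each within distance $y$ of some member of $U$. Such a panel can be computed in polynomial time (Kellerhals and Peters, 2024). Lemma 1 extends their factor $5$ from a common $q$ to all monotone preferences.

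**Proposition 6.** *Every panel satisfying mPJR is in the universal $5$-core.*

*Proof.* Fix $P'$ and define $S$ as in part 2 of Theorem 4, so that $|S|<|P'|\,n/k$. Take $i\notin S$ and $q\le|P'|$, and put $r=c_q(i,P')$. The set $U=B(i,2r)$ has at least $qn/k$ members, and each is within $3r$ of every candidate in $\mathsf{top}_q(i,P')$. By mPJR, $q$ panel members are within $3r$ of $U$, and hence within $5r$ of $i$. So $i$ does not $5$-object. ∎

## 5 Discussion

Uniform selection achieves the best ex ante factor that a fair lottery can guarantee, and it does so for every metric and all monotone preferences. Stratification can add protection for every realized panel without giving up this factor.

The optimal ex post factors are not determined here. For fair algorithms that do not know the preferences, our upper bounds are $4$ for a common $q$ and $6$ for the universal core. Theorem 5 shows that improving the first requires different strata or a more selective way of drawing from them. When $q$ is known, Appendix A combines the ex ante factor $2$ with the ex post factor $(3+\sqrt{17})/2$.

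Practitioners also impose many overlapping quotas, and the resulting lotteries need not be repulsive. Lemma 2 holds for every panel, so only the probabilistic step of Theorem 1 is at stake. It would be useful to know which quota systems admit a lottery for which that step still holds approximately.

## Appendix A: Ex Ante and Ex Post Core with Known $q$

The groups below follow the known-$q$ algorithm of Ebadian and Micha, and the ex post factor is due to Kellerhals and Peters. What is new is its compatibility with the optimal ex ante guarantee.

**Proposition 7.** *For each $q\in[k]$, there is a polynomial-time fair algorithm that is in the ex ante universal $2$-core and the ex post $\frac{3+\sqrt{17}}2$-$q$-core.*

*Proof.* Let $g=\lceil qn/k\rceil$. While at least $g$ individuals remain, find a smallest ball, centered at any individual, that contains $g$ of them. Remove exactly $g$ of these as a group.

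Give each individual mass $k/n$. Each group has mass at least $q$, so we can fill $q$ rows of a fractional allocation from it. Fill the other rows arbitrarily with the remaining mass, and apply Theorem 3. The lottery is fair, and Theorem 1 gives the ex ante guarantee. Every panel $P$ in its support contains at least $q$ members of each group.

Let $\alpha=(3+\sqrt{17})/2$, so that $\alpha=3+2/\alpha$. Suppose that a set $S$ with $|S|\ge|P'|\,n/k$ has $c_q(i,P)>\alpha\,c_q(i,P')$ for all $i\in S$. Choose $x$ and $T$ as in (3), so that $|T|\ge g$. Let $i\in T$ maximize $c_q(i,P')$, and call this value $R$. Then $T\subseteq B(x,R)$.

Some member of $T$ is eventually removed. When this first happens, $B(x,R)$ is still eligible. So some $j\in T$ belongs to a group formed from a ball of radius at most $R$, and thus $c_q(j,P)\le2R$. Put $r=c_q(j,P')$. Since $d(i,j)\le R+r$, we have
$$\alpha r<c_q(j,P)\le2R\qquad\text{and}\qquad\alpha R<c_q(i,P)\le3R+r.$$
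Together these give $\alpha R<(3+2/\alpha)R=\alpha R$, a contradiction. ∎
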